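\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\detr}{det}
\DeclareMathOperator{\rand}{rand}

\begin{document}

\title{The Randomized Competitive Ratio of Multislope Ski Rental}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multislope ski rental, a player who needs a resource for an unknown length of time moves through a list of
options, each more expensive to buy and cheaper to operate than the one before. In the general (non-additive)
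model, money spent on one option need not count towards the next. Lotker, Patt-Shamir, and Rawitz gave an
$e$-competitive randomized strategy for this model in 2008, whereas classical ski rental gives a lower bound of
only $e/(e-1)$. We show that $e$ is optimal, and we determine the dependence on the number of options, including
the constant of the second-order term. With $k$ options besides pure renting, the worst-case randomized
competitive ratio is
$$e-(\kappa+o(1))\,k^{-2/3},\qquad\mbox{where}\quad \kappa=\left(\frac{\pi^2e(e-1)^2}{2}\right)^{1/3}\approx 3.41.$$
The constant comes from the sharp form of Nash's inequality on the line. The extremal function of this inequality
gives both the prices in the hardest instances and the adversary's distribution of stopping times.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

\paragraph{Motivation.}
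Ski rental is the simplest model of commitment under uncertainty. A player can rent a resource or buy it, and
does not know for how long it will be needed. The best competitive ratio is $2$ for deterministic strategies and
$e/(e-1)$ for randomized ones~\cite{KMMO94}. Many applications offer more than two choices. A device has several
sleep states~\cite{IGS02,AIS08}, a factory can invest in increasingly efficient machines~\cite{ABF99,Dam03}, and a
network session can be rerouted along increasingly good paths~\cite{BCN00}. Their common abstraction is
{\em multislope ski rental}, in which each option has a price and a rental rate.

If an upgrade costs only the difference in price (the {\em additive} model), the ratios $2$ and $e/(e-1)$ can
still be achieved~\cite{IGS02,LPR08}. The problem is harder when an upgrade may cost as much as the full price of
the new option. For deterministic strategies, doubling gives a ratio of $4$~\cite{BCN00,Dam03}.
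Damaschke~\cite{Dam03} proved a lower bound of $(5+\sqrt5)/2$, Fujiwara et al.~\cite{FKF11} studied the worst
instances with few options, and a very recent preprint~\cite{Det26} shows that the deterministic ratio tends to
$4$ as the number of options grows. For randomized strategies, Damaschke obtained $2/\ln 2$, and Lotker et
al.~\cite{LPR08} improved this to $e$. We are not aware of a previous matching lower bound, or of an analysis of
how the randomized ratio depends on the number of options.

The constants $4$ and $e$ are known to be optimal for online bidding~\cite{CKNY08}, and $e$ is also optimal for
the variant of ski rental in which each option covers a fixed number of days~\cite{SLLA23}. Multislope ski rental
is more forgiving than bidding in one respect. A bid is paid in full when it is made, whereas part of the cost of
an option is rent, which is never paid if the game ends early. With finitely many options an adversary cannot
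remove this advantage entirely.

\paragraph{Our results.}
We show that the randomized competitive ratio with $k$ options is $e-(\kappa+o(1))k^{-2/3}$, for an explicit
constant $\kappa$. In particular, the guarantee of~\cite{LPR08} cannot be improved for all instances at once,
although it can be improved for every fixed $k$.

The limit $e$ is what the analogy with bidding predicts, and most of our work goes into the second term. It
reflects a conflict that the adversary faces. Suppose that the logarithms of the prices are spread over an
interval of length $L$. A player who knows this range gains about $1/L^2$ by adapting the growth rate of its
purchases. On the other hand, consecutive prices then typically differ by a factor of $1+L/k$, and the player gains
about $L/k$ in unpaid rent. The two gains balance at $L\approx k^{1/3}$. We show that their combined effect is
governed by the bottom of the spectrum of a one-dimensional Schr\"odinger operator whose potential records the
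gaps between the prices. Placing the prices so as to minimize this quantity leads to the extremal problem in
Nash's inequality.

\section{Definitions and Results}

An instance consists of states $0,1,\dots,m$, where $m\ge1$, with prices $0=b_0<b_1<\cdots<b_m$ and rates
$r_0>r_1>\cdots>r_m\ge0$. The player starts in state $0$ at time $0$, and pays rent at rate $r_i$ while it is in
state $i$. At any time it may switch from state $i$ to a state $j>i$ at cost $b_{ij}$, where
$b_j-b_i\le b_{ij}\le b_j$. The instance is {\em additive} if $b_{ij}=b_j-b_i$ for all $i<j$. The game stops at an
unknown time $T>0$, and the optimal offline cost is
$$\opt(T)=\min_i\,(b_i+r_iT).$$
A deterministic strategy is a schedule of switches, and a randomized strategy is a probability distribution over
schedules. A strategy is $c$-competitive if, for every $T>0$, its expected cost up to time $T$ is at most
$c\cdot\opt(T)$. Our results do not depend on whether a switch scheduled exactly at time $T$ is charged. Let
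$c^{\detr}_k$ ($c^{\rand}_k$, respectively) denote the supremum, over all instances with $m\le k$, of the best
deterministic (randomized, respectively) competitive ratio. The following bounds are known.

\begin{theorem}[\cite{BCN00,Dam03,Det26}]\label{thm: det}
For every $k$ we have $c^{\detr}_k\le4$, and $\sup_k c^{\detr}_k=4$.
\end{theorem}

\begin{theorem}[Karlin et al.~\cite{KMMO94}, Lotker et al.~\cite{LPR08}]\label{thm: rand known}
For every $k$,
$$\frac{e}{e-1}\le c^{\rand}_k\le e.$$
\end{theorem}

Our main result closes the gap in Theorem~\ref{thm: rand known}.

\begin{theorem}\label{thm: main}
Let $\kappa=\left(\pi^2e(e-1)^2/2\right)^{1/3}$. As $k\to\infty$,
$$c^{\rand}_k=e-(\kappa+o(1))\,k^{-2/3}.$$
The lower bound holds for instances in which $b_{ij}=b_j$ for all $i<j$.
\end{theorem}

Since $c^{\rand}_k$ is non-decreasing in $k$, it follows that $c^{\rand}_k<e$ for every $k$ and that
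$\sup_kc^{\rand}_k=e$. The one external result that the proof needs is the sharp Nash inequality in dimension one.

\begin{theorem}[Carlen and Loss~\cite{CL93}]\label{thm: nash}
Every compactly supported Lipschitz function $h:\RR\to\RR$ satisfies
$$\|h'\|_2^2\,\|h\|_1^4\ge\frac{16\pi^2}{27}\,\|h\|_2^6.$$
Equality holds for the function that is $1+\cos z$ on $[-\pi,\pi]$ and $0$ elsewhere.
\end{theorem}

Our strategy refines the randomized doubling of~\cite{LPR08}: its growth factor varies slowly around $e$, in a way
that depends on the instance. In our hard instances the rates lie at widely separated scales, so that merely
continuing the game rules out the states one after another. Separation of scales is used in this way for metrical
task systems by Bubeck and Rabani~\cite{BR19}. It makes purchases behave like bids, a viewpoint that is also taken
in the deterministic lower bound of~\cite{Det26}.

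Table~\ref{tab: summary} places Theorem~\ref{thm: main} among the known bounds.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
 & deterministic & randomized \\
\hline\hline
additive & $2$ \ \cite{IGS02} & $e/(e-1)$ \ \cite{KMMO94,LPR08} \\
\hline
general & $4-o(1)$ \ \cite{BCN00,Dam03,Det26} & $e-(\kappa+o(1))k^{-2/3}$ \ (Theorem~\ref{thm: main}) \\
\hline
\end{tabular}
\end{center}
\caption{Worst-case competitive ratios with $k$ options, as $k\to\infty$.}
\label{tab: summary}
\end{table}

\section{Proofs}

Throughout this section $k$ is sufficiently large, and
$$\theta=\frac{e-1}{e},\qquad \gamma=k^{-1/3},\qquad
\lambda_*=\frac{\kappa}{e}=\left(\frac{\pi^2\theta^2}{2}\right)^{1/3}.$$

We begin with the upper bound. It uses two large constants $M$ and $N$, which are fixed before $k$ tends to
infinity. The constants hidden in $O(\cdot)$ may depend on $M$ and $N$, but not on $k$, the instance, or the point
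at which a function is evaluated. The letter $C$ denotes absolute constants.

Fix an instance with $m\le k$. The function $\opt$ is concave and piecewise linear. Call $\ln\opt(T)$ a
{\em breakpoint} if the slope of $\opt$ changes at $T$. There are at most $k$ breakpoints. For $y\in\RR$, let
$\lfloor y\rfloor$ denote the largest breakpoint strictly below $y$, or $-\infty$ if there is none. Put
$\Lambda=M\gamma^2$ and
$$a(y)=\min\{y-\lfloor y\rfloor,\ \Lambda\},\qquad V(z)=\int_0^1e^{t-1}a(z+t)\,dt.$$
Let $X$ be a random variable with density $e^{t-1}$ on $(-\infty,1]$. Then $1-X$ is a standard exponential
variable, so $\EE X=0$ and $\EE X^2=1$. For a function $f$, write $Pf(z)=\EE f(z+X)$.

\begin{lemma}\label{lm: strategy}
Let $u=e^{\phi}$, where $\phi\in C^2(\RR)$ satisfies $|\phi'|=O(\gamma)$ and $|\phi''|=O(\gamma^2)$. There is a
randomized strategy whose competitive ratio is at most
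$$e\cdot\sup_{z\in\RR}\left(\frac{Pu(z)}{u(z)}-V(z)\right)+O(\gamma^3).$$
\end{lemma}

\begin{proof}
For $y$ that is not a breakpoint, let $T(y)$ be the time at which $\opt$ reaches $e^y$, and let $\sigma(y)$ be the
state that is optimal at that time. If $\opt$ never reaches $e^y$, which can happen only if $r_m=0$, put
$T(y)=\infty$ and $\sigma(y)=m$. The function $\sigma$ is non-decreasing, and it is $0$ below the first breakpoint.

Let $\ell:\RR\to\RR$ solve $\ell'=1+\phi'(\ell)$ with $\ell(0)=0$. This is an increasing bijection. Draw $U$
uniformly from $[0,1)$, and put $y_j=\ell(j+U)$ for $j\in\ZZ$. Almost surely no $y_j$ is a breakpoint. The strategy
occupies state $\sigma(y_j)$ during the period $(T(y_{j-1}),T(y_j)]$.

Fix a stopping time $T$, and write $\ln\opt(T)=z=\ell(s)$. Almost surely no $y_j$ equals $z$. Let $y^*$ be the
smallest $y_j$ above $z$. A period with $y_j<z$ costs at most $b_{\sigma(y_j)}+r_{\sigma(y_j)}T(y_j)=e^{y_j}$. The
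period of $y^*$ contains $T$, and its cost up to time $T$ is at most $b_i+r_iT$, where $i=\sigma(y^*)$. If state
$i$ is optimal at time $T$, this equals $e^z$. Otherwise $T$ precedes the time at which state $i$ becomes optimal,
and so $b_i+r_iT\le e^{\lfloor y^*\rfloor}$. Hence the expected cost divided by $\opt(T)$ is at most
\begin{equation}\label{eq: ratio}
\int_{-\infty}^1e^{\ell(s+t)-z}\,dt\ -\ \EE\left[e^{y^*-z}-e^{\max\{\lfloor y^*\rfloor,z\}-z}\right].
\end{equation}

The quantity inside the expectation is non-negative. If $y^*\ge z+\Lambda$, it is at least
$$e^{y^*-z}\left(1-e^{-a(y^*)}\right)=e^{y^*-z}a(y^*)-O(\gamma^4).$$
The variable $y^*$ has density $1+O(\gamma)$ on the interval $[z,\ell(s+1)]$, whose length is $1+O(\gamma)$. As
$0\le a\le\Lambda$, the expectation in~\eqref{eq: ratio} is at least $eV(z)-O(\gamma^3)$.

To estimate the integral, note that $\ell(s+t)=z+t+O(\gamma|t|)$. Therefore
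$\phi'(\ell(s+t))=\phi'(z+t)+O(\gamma^3|t|)$, and integrating the equation for $\ell$ gives
$$\ell(s+t)-z=t+\phi(z+t)-\phi(z)+O(\gamma^3t^2).$$
Both $\ell(s+t)-z$ and $t+\phi(z+t)-\phi(z)$ are $t+O(\gamma|t|)$, so their exponentials differ by
$O(\gamma^3t^2)e^{t+O(\gamma|t|)}$. Thus the integral in~\eqref{eq: ratio} is $e\cdot Pu(z)/u(z)+O(\gamma^3)$.
\end{proof}

A constant $u$ gives randomized doubling with growth factor $e$. The next lemma shows how much the term $V$ is
worth, wherever the breakpoints are placed.

\begin{lemma}\label{lm: form}
For every $\eta>0$ there is $M$ such that, for all sufficiently large $k$, every non-zero compactly supported
Lipschitz function $f$ satisfies
$$\frac12\int (f')^2+\theta\int af^2>(\lambda_*-\eta)\,\gamma^2\int f^2.$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $Q$. We may assume that $f\ge0$, that $\|f\|_2=1$, and that $Q\le\lambda_*\gamma^2$.

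Partition $\RR$ into intervals as follows. A gap of length at most $\Lambda$ between consecutive breakpoints is a
{\em short} interval; there are fewer than $k$ of these. Every other gap, including the two unbounded ones, is cut
into {\em long} intervals, whose lengths lie in $[\Lambda/2,\Lambda]$. On each interval $I$ the function $a$ is at
least the distance to the left endpoint, so $\int_Ia\ge|I|^2/2$. Let $f_S$ be equal to $\inf_If$ on each short
interval $I$, and to $0$ elsewhere. Define $f_L$ in the same way for the long intervals. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq: cells}
\int af^2\ \ge\ \sum_I\frac{|I|^2}{2}\Big(\inf_If\Big)^2\ \ge\ \frac{\|f_S\|_1^2}{2k}+\frac{\Lambda}{4}\|f_L\|_2^2.
\end{equation}
Since $Q\le\lambda_*\gamma^2$ and $k=\gamma^{-3}$, we get $\|f'\|_2\le C\gamma$, $\|f_S\|_1\le C\gamma^{-1/2}$, and
$\|f_L\|_2\le CM^{-1/2}$. On each interval, $(f-\inf_If)^2\le|I|\int_I(f')^2$, and so
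$\|f-f_S-f_L\|_2\le\Lambda\|f'\|_2=O(\gamma^3)$. Hence $\|f-f_S\|_2\le CM^{-1/2}$ for large $k$.

To pass from $f_S$ to a function with a small derivative, put $\beta=(\gamma/M)^{1/2}$ and $h=\max\{f-\beta,0\}$.
Then $\|h'\|_2\le\|f'\|_2$. Pointwise, $h\le f_S+(f-f_S)^2/\beta$ and $f-h\le\min\{f_S,\beta\}+(f-f_S)$. These
inequalities give
$$\|h\|_1\le\|f_S\|_1+C(M\gamma)^{-1/2},\qquad
\|f-h\|_2\le\left(\beta\|f_S\|_1\right)^{1/2}+CM^{-1/2}\le CM^{-1/4}.$$
Using~\eqref{eq: cells}, then the inequality $x+y\ge3(xy^2/4)^{1/3}$, and then Theorem~\ref{thm: nash},
\begin{align*}
Q+CM^{-1/2}\gamma^2&\ \ge\ \frac12\|h'\|_2^2+\frac{\theta}{2k}\|h\|_1^2
\ \ge\ 3\left(\frac{\theta^2}{32k^2}\,\|h'\|_2^2\,\|h\|_1^4\right)^{1/3}\\
&\ \ge\ \lambda_*\gamma^2\|h\|_2^2\ \ge\ \lambda_*\gamma^2\left(1-CM^{-1/4}\right).
\end{align*}
The lemma follows by taking $M$ large.
\end{proof}

\begin{lemma}\label{lm: upper}
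$c^{\rand}_k\le e-(\kappa-o(1))\,k^{-2/3}$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\lambda_*)$, take $M$ from Lemma~\ref{lm: form}, and put $\lambda=(\lambda_*-\eta)\gamma^2$. We
construct a function $u$ to be used in Lemma~\ref{lm: strategy}. The function $V$ may oscillate at unit scale, so
we solve a differential equation for a smoothed version of it and then correct for the smoothing.

We have $0\le V\le\Lambda$, and $V'(z)=a(z+1)-a(z)/e-V(z)$ almost everywhere, so $|V'|\le2\Lambda$. Let $N\ge2$ be
an integer, and let $V_0$ be the convolution of $V$ with a fixed smooth probability density supported on
$[-1/N,1/N]$. Then $|V_0-V|\le2\Lambda/N$. Define
$$V_1=P^NV_0,\qquad\psi=\sum_{j=0}^{N-1}P^jV_0,\qquad\mbox{so that}\qquad P\psi-\psi=V_1-V_0.$$
The functions $\psi$, $\psi'$, and $\psi''$ are all $O(\gamma^2)$. The density of a sum of $N$ independent copies
of $X$ is a reflected and shifted Gamma density. It is unimodal, with maximum at most $N^{-1/2}$ by Stirling's
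formula, so its total variation is at most $2N^{-1/2}$. Hence $|V_1'|\le2\Lambda N^{-1/2}$.

By construction, $V_1(z)=\theta\cdot\EE\,a(z+Y)$ for some random variable $Y$. Applying Lemma~\ref{lm: form} to the
translates of $f$ and averaging over $Y$, we obtain
\begin{equation}\label{eq: positive}
\frac12\int(f')^2+\int(V_1-\lambda)f^2>0
\end{equation}
for every non-zero compactly supported Lipschitz function $f$.

By a classical argument, it follows that the equation $v''=2(V_1-\lambda)v$ has a positive solution on $\RR$. We
recall the argument, because we also need a bound on $v'/v$. The solution $v_R$ with $v_R(-R)=0$ and $v_R'(-R)=1$
has no zero in $(-R,\infty)$. Indeed, its restriction to the interval between two zeros would make the left-hand
side of~\eqref{eq: positive} vanish. Thus $g_R=v_R'/v_R$ is defined on $(-R,\infty)$, where it solves
$$g'=2(V_1-\lambda)-g^2\ \le\ 2\Lambda-g^2.$$
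A solution that is ever below $-\sqrt{2\Lambda}$ blows up in finite forward time, so $g_R\ge-\sqrt{2\Lambda}$.
Solutions do not cross, so the functions $g_R$ decrease with $R$, and they converge to a solution $g$ on all of
$\RR$. A solution that is ever above $\sqrt{2\Lambda}$ blows up in finite backward time. Therefore
$|g|\le\sqrt{2\Lambda}=O(\gamma)$, and consequently $|g'|=O(\gamma^2)$. Put $v(z)=\exp\int_0^zg$.

Since $\EE X=0$, Taylor's formula gives
$$Pv(z)=v(z)+\EE\int_0^X(X-t)\,v''(z+t)\,dt.$$
Here $v''(z+t)/v(z)=2(V_1(z+t)-\lambda)\,e^{O(\gamma|t|)}$. Using $\EE X^2=1$ and the bound on $V_1'$, we get
$$\frac{Pv}{v}\le1+V_1-\lambda+C\Lambda N^{-1/2}+O(\gamma^3).$$
Now let $u=ve^{-\psi}$. This function satisfies the hypotheses of Lemma~\ref{lm: strategy}, and
$$\frac{Pu(z)}{u(z)}=\EE\left[\frac{v(z+X)}{v(z)}\,e^{\psi(z)-\psi(z+X)}\right]
=\frac{Pv(z)}{v(z)}-\big(P\psi(z)-\psi(z)\big)+O(\gamma^3).$$
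Substituting $P\psi-\psi=V_1-V_0$ and $V_0\le V+2\Lambda/N$ yields
$$\frac{Pu}{u}-V\le1-\lambda+CMN^{-1/2}\gamma^2+O(\gamma^3).$$
Choose $N$ so that $CMN^{-1/2}\le\eta$. By Lemma~\ref{lm: strategy}, the instance admits a strategy with
competitive ratio at most $e-e(\lambda_*-2\eta)\gamma^2+O(\gamma^3)$. This bound is uniform over the instances,
$e\lambda_*=\kappa$, and $\eta$ can be taken arbitrarily small.
\end{proof}

We turn to the lower bound. From now on, all the hidden constants are absolute. Put
$$L=\left(\frac{ek}{2\pi(e-1)}\right)^{1/3},\qquad\delta=L^{-0.7},\qquad Z=L\left(\pi-L^{-0.3}\right),$$
and define on $[-Z,Z]$ the functions
$$q(z)=1+\cos(z/L),\qquad w(z)=q(z)^2,\qquad\eps(z)=\frac{2\pi L}{k\,q(z)}.$$
On this interval $q(z)=2\cos^2(z/2L)$ and $\cos(z/2L)=\Omega(L^{-0.3})$. Consequently,
\begin{equation}\label{eq: smooth}
\frac{|w^{(j)}|}{w}=O(\delta^j)\quad(j=1,2,3),\qquad\eps=O(\delta^2),\qquad\frac{|\eps'|}{\eps}=O(\delta).
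\end{equation}
Let $z_1=-Z$, and define $z_{i+1}$ by $\int_{z_i}^{z_{i+1}}dz/\eps(z)=1$ for as long as this is possible within
$[-Z,Z]$. Let $z_m$ be the last point. Since $\int_{-Z}^Zdz/\eps(z)<k$, we have $m\le k$. By~\eqref{eq: smooth},
$z_{i+1}-z_i=(1+O(\delta))\,\eps(z)$ for every $z\in[z_i,z_{i+1}]$. Also, $w(z_1)$ and $w(z_m)$ are $O(L^{-1.2})$.

For $z\in(z_i,z_{i+1}]$ we now write $\lfloor z\rfloor=z_i$ and $d(z)=z_{i+1}-z$, and we set $d(z_1)=0$. Define
$$S(z)=w(z)\,e^{-z}\,\big(1-\theta d(z)\big)\qquad(z_1\le z\le z_m).$$
Between consecutive points $z_i$ the logarithmic derivative of $S$ is $-1/e+O(\delta)$, and immediately after each
$z_i$ with $i<m$ the function jumps down. So $S$ is positive, decreasing, and left-continuous. It will be the
adversary's survival function, up to normalization. For $z_1\le y<y'\le z_m$, let
$$G(y,y')=e^{\lfloor y'\rfloor}S(y)+\int_{\max\{y,\lfloor y'\rfloor\}}^{y'}e^zS(z)\,dz.$$
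Finally, put
$$A=\inf\sum_{j=1}^pG(y_{j-1},y_j),\qquad B=w(z_1)+\int_{z_1}^{z_m}e^zS(z)\,dz,$$
where the infimum is over all finite sequences $z_1=y_0<y_1<\cdots<y_p=z_m$.

\begin{lemma}\label{lm: instance}
$c^{\rand}_k\ge A/B$, and this holds for instances in which $b_{ij}=b_j$ for all $i<j$.
\end{lemma}

\begin{proof}
Let $b_i=e^{z_i}$ for $i=1,\dots,m$, and let $b_{ij}=b_j$. Fix a small $\zeta>0$. Starting from $r_0=1$ and
$t_1=0$, define inductively
$$s_i=t_i+\frac{1}{\zeta r_{i-1}},\qquad r_i=\min\left\{\frac{r_{i-1}}{2},\frac{\zeta}{s_i}\right\},\qquad
t_{i+1}=s_i+\frac{b_{i+1}-b_i}{r_i}.$$
The induction ends with $s_m$, and we set $r_m=0$. Define a continuous clock $x$ on $[0,s_m]$ by $x(t)=b_i$ on
$[t_i,s_i]$ and $x(t)=b_i+r_i(t-s_i)$ on $[s_i,t_{i+1}]$. As $r_is_i\le\zeta$, we have $\opt(t)\le x(t)+\zeta$.

Draw the stopping time $T\in[s_1,s_m]$ so that $\Pr[T\ge t]=S(\ln x(t))/S(z_1)$ for $0\le t\le s_m$. Then
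$\EE\,x(T)=B/S(z_1)$, and hence $\EE\opt(T)\le B/S(z_1)+\zeta$. We claim that, if $\zeta$ is small enough, every
schedule has expected cost at least $A/S(z_1)$. The lemma follows by averaging over the random choices of a
strategy and letting $\zeta\to0$.

To prove the claim, charge a switch only if it occurs strictly before $T$. Delaying a switch slightly then changes
the expected cost arbitrarily little, so we may assume that no switch occurs at one of the atoms $s_i$ of $T$. A
schedule that is in a state below $i$ at time $s_i$ pays at least $1/\zeta$ in rent during $[t_i,s_i]$. The game
lasts that long with probability at least $S(z_m)/S(z_1)$, which does not depend on $\zeta$, so the claim holds for
such a schedule. We may therefore assume that, for every $i$, the state is at least $i$ from time $s_i$ on.

Consider a state that the schedule occupies while $\ln x$ advances from $y$ to $y'>y$, and let
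$\lfloor y'\rfloor=z_i$. This state is occupied after time $s_i$, so it is at least $i$. It is bought with
probability $S(y)/S(z_1)$. If it is state $i$, then during $[s_i,t_{i+1}]$ its rent equals the increase in $x$, so
its expected price and rent add up to at least $G(y,y')/S(z_1)$. If it is a higher state, its price is at least
$e^{y'}$, and $e^{y'}S(y)\ge G(y,y')$ because $S$ is decreasing. Summing over the states proves the claim.
\end{proof}

We bound $A$ from below with the potential function
$$\Phi(z)=\int_{z_1}^z\left(ew-\frac e8\cdot\frac{(w')^2}{w}-(e-1)\,w\eps\right)
-\frac e2\,w(z)+\frac{e}{12}\,w'(z)+(e-1)\,w(z)\,d(z).$$

\begin{lemma}\label{lm: potential}
For all $z_1\le y<y'\le z_m$,
$$\Phi(y')-\Phi(y)\le\left(1+O(\delta^3)\right)G(y,y').$$
\end{lemma}

\begin{proof}
Put $t=y'-y$ and $\tau=t-1$. Suppose first that $|\tau|\ge1/2$. The first term of $G$ shows that
$G(y,y')\ge(1-O(\delta^2))\,e^tw(y)$. By~\eqref{eq: smooth},
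$$\Phi(y')-\Phi(y)\le\big(et+O(\delta)(1+t)\big)\,e^{O(\delta t)}\,w(y).$$
As $\delta\to0$, the ratio of the second bound to the first converges to $te^{1-t}$, uniformly in $t\ge0$. For
$|\tau|\ge1/2$ we have $te^{1-t}<0.91$, so the inequality holds in this case.

Suppose now that $|\tau|<1/2$. Then $y<\lfloor y'\rfloor$. Put $\alpha=y'-\lfloor y'\rfloor$, and note that
$\alpha$, $d(y)$, and $d(y')$ are $O(\delta^2)$. Since $e\theta=e-1$,
\begin{align}
\frac{G(y,y')}{w(y)}&=e^{t-\alpha}\big(1-\theta d(y)\big)+\alpha+O(\delta^3)\nonumber\\
&=e^t-(e-1)\big(\alpha+d(y)\big)+O(\delta^2|\tau|+\delta^3).\label{eq: G}
\end{align}
Put $\rho=w'(y)/w(y)$, so $\rho=O(\delta)$. By Taylor's formula and~\eqref{eq: smooth}, the increment of
$e\int w-\frac e2w+\frac e{12}w'$ from $y$ to $y'$, divided by $w(y)$, is
$$et+\frac e2\,\rho\,t(t-1)+\frac{e}{12}\cdot\frac{w''(y)}{w(y)}\,t(t-1)(2t-1)+O(\delta^3).$$
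The increment of the remaining terms of $\Phi$, divided by $w(y)$, is
$$-\frac e8\,\rho^2t-(e-1)\,\eps(y')\,t+(e-1)\big(d(y')-d(y)\big)+O(\delta^3).$$
Moreover, $\eps(y')=\alpha+d(y')+O(\delta^3)$. Adding up,
$$\frac{\Phi(y')-\Phi(y)}{w(y)}=et+\frac e2\,\rho t\tau-\frac e8\,\rho^2-(e-1)\big(\alpha+d(y)\big)
+O(\delta^2|\tau|+\delta^3).$$
Subtracting this from~\eqref{eq: G} leaves
\begin{equation}\label{eq: slack}
\left(e^t-et\right)-\frac e2\,\rho t\tau+\frac e8\,\rho^2+O(\delta^2|\tau|+\delta^3).
\end{equation}
For $|\tau|<1/2$ we have $e^t-et\ge\tau^2$. So~\eqref{eq: slack} is non-negative if $|\tau|\ge C\delta$, for a
sufficiently large constant $C$. If $|\tau|<C\delta$, then $e^t-et=\frac e2\tau^2+O(\delta^3)$,
and~\eqref{eq: slack} equals $\frac e2(\tau-\rho/2)^2+O(\delta^3)$. Either way,
$\Phi(y')-\Phi(y)\le G(y,y')+O(\delta^3)\,w(y)$. Finally, $w(y)\le G(y,y')$ by~\eqref{eq: G}.
\end{proof}

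\begin{lemma}\label{lm: lower}
$A/B\ge e-(\kappa+o(1))\,k^{-2/3}$.
\end{lemma}

\begin{proof}
With all integrals taken over $[z_1,z_m]$,
$$I_0=\int w\sim3\pi L,\qquad I_1=\int\frac{(w')^2}{w}=4\int(q')^2\sim\frac{4\pi}{L},\qquad
I_2=\int w\eps=\frac{2\pi L}{k}\int q\sim\frac{4\pi^2L^2}{k}.$$
In particular, $I_1$ and $I_2$ are $\Theta(1/L)$. Summing Lemma~\ref{lm: potential} along a sequence, and recalling
that $w=O(L^{-1.2})$ at both ends, we get
$$\left(1+O(\delta^3)\right)A\ \ge\ \Phi(z_m)-\Phi(z_1)\ =\ eI_0-\frac e8\,I_1-(e-1)\,I_2+O(L^{-1.2}).$$
The average of $d$ over $(z_i,z_{i+1}]$ is half the length of this interval, so
$$B=w(z_1)+\int w\,(1-\theta d)=I_0-\frac\theta2\,I_2+o(1/L).$$
Since $\delta^3=L^{-2.1}$ and $e\theta=e-1$, it follows that
$$\frac AB\ \ge\ e-\frac{e}{8}\cdot\frac{I_1}{I_0}-\frac{e-1}{2}\cdot\frac{I_2}{I_0}-o(L^{-2})
\ =\ e-\frac{e}{6L^2}-\frac{2\pi(e-1)L}{3k}-o(L^{-2}).$$
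By the choice of $L$, the two subtracted terms add up to $e/(2L^2)=\kappa k^{-2/3}$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm: main}}
Lemma~\ref{lm: upper} gives the upper bound, and Lemmas~\ref{lm: instance} and~\ref{lm: lower} give the lower
bound.
\end{proofof}

\section{Discussion}

\paragraph{Open problems.}
Theorem~\ref{thm: main} is asymptotic, and it says little about the small values of $k$ that are typical of real
devices. It would be useful to know $c^{\rand}_k$ exactly for such $k$, and also to know the order of the next term
in its expansion. Our strategy uses the whole list of options in order to choose its growth factors. We do not know
how much of the $k^{-2/3}$ gain survives if the player knows $k$, but sees an option only once its price is within
a constant factor of the current optimal cost.

\paragraph{Repeated games.}
In power management~\cite{IGS02,AIS08} the game is played once for each idle period, and the device returns to state
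$0$ between periods. In this setting a strategy may adapt to earlier periods, and the definition of
competitiveness usually allows an additive constant that depends on the instance. Neither relaxation changes the
answer.

\begin{corollary}\label{cor: repeated}
For a sequence of games on a common instance with $m\le k$, the worst-case randomized competitive ratio against an
oblivious adversary is $e-(\kappa+o(1))\,k^{-2/3}$, even if an additive constant is allowed.
\end{corollary}

\begin{proofof}{Corollary~\ref{cor: repeated}}
For the upper bound, use the strategy of Lemma~\ref{lm: upper} in each game. For the lower bound, take the instance
of Lemma~\ref{lm: instance} and draw the stopping times of $n$ games independently from the distribution defined
there. Conditioned on the past and on its random choices, the player follows a fixed schedule in each game. Its
expected total cost is therefore at least $nA/S(z_1)$, while the expected optimal cost is at most
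$n(B/S(z_1)+\zeta)$. Let $n\to\infty$ and then $\zeta\to0$, and apply Lemma~\ref{lm: lower}.
\end{proofof}

\end{document}
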